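\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ones}{{\mathbf 1}}
\newcommand{\Grr}{{G_{\!R}^r}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Microscopic autocorrelations without a matrix model]
{Microscopic autocorrelations of the characteristic polynomial\\
without a matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof, from first principles, of the theorem of
Killip and Ryckman \cite[Theorem~4.1]{KR} on the microscopic autocorrelations of the
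characteristic polynomial in the circular $\beta$-ensemble. We recover their result for every
$\beta>0$, any number of factors, and all complex arguments. We also obtain the rate of
convergence $O(1/n)$.

We first recall the setting. The ensemble consists of $n$ random points
$e^{i\theta_1},\ldots,e^{i\theta_n}$ whose angles have joint density proportional to
\begin{equation}\label{E:density}
\rho=\prod_{1\leq j<k\leq n}\bigl|e^{i\theta_j}-e^{i\theta_k}\bigr|^\beta .
\end{equation}
We write $\E^\beta_n$ for the expectation and put $\gamma=2/\beta$ throughout. When $\beta=2$
the points are the eigenvalues of a Haar unitary matrix, and for this reason
$$
Z_n(z):=\prod_{j=1}^n\bigl(1-z^{-1}e^{i\theta_j}\bigr)
$$
is called the characteristic polynomial. The case of two factors shows what kind of result is
at stake.

\begin{theorem}\label{T:two}
For each $a\in\R$,
$$
n^{-\gamma}\,\E^\beta_n\Bigl\{Z_n(e^{ia/n})\overline{Z_n(e^{-ia/n})}\Bigr\}
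=\sqrt\pi\,e^{-ia}(2a)^{\frac12-\gamma}J_{\gamma-\frac12}(a)+O(\tfrac1n),
$$
where $J_\nu$ is the Bessel function and $a^{-\nu}J_\nu(a)$ is read as an entire function.
\end{theorem}

The general statement is Theorem~\ref{T:main}. It concerns
\begin{equation}\label{E:A}
A_n(\vec w,\vec y):=\E^\beta_n\biggl\{\prod_{j=1}^{q}Z_n(e^{iw_j/n})
   \prod_{k=1}^r\overline{Z_n(e^{iy_k/n})}\biggr\},
\qquad \vec w\in\C^q,\ \vec y\in\C^r,
\end{equation}
and expresses the limit of $n^{-\gamma qr}A_n$ through a linear system of ODEs whose unknowns
are labelled by the $r$-element subsets of $\{1,\ldots,q+r\}$.

Two routes to this limit are in the literature. That of \cite{KR} starts from the
Killip--Nenciu matrix model \cite{KN}, which turns \eqref{E:A} into a product of $n-1$ averaged
transfer matrices. Their leading eigenvalues are found from Gauss's hypergeometric sum and the
Perron--Frobenius theorem. The product is then cut into two ranges, each range is approximated
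in its own way, and the approximations are matched.

The other route is through Jack polynomials. Kaneko \cite{Kaneko}, extending work of Aomoto
\cite{Aomoto}, derived second-order PDEs for averages like \eqref{E:A} and solved them by a
hypergeometric series of Jack polynomials. Forrester \cite{F92}, \cite[Ch.~13]{F10} applied this
on the circle, and Matsumoto \cite{Matsumoto} wrote \eqref{E:A} in terms of one rectangular Jack
polynomial. Liu \cite[\S3]{Liu} obtains the microscopic limit, for a wider class of weights, as
a multivariate ${}_1F_1$ series. His deduction is brief, but it rests on Kaneko's theorem, the
Morris integral, and a transformation formula for the multivariate ${}_2F_1$; moreover, the
series would still have to be identified with the solution of the ODEs. For moments of $|Z_n|$
with real exponents, which we do not consider, see the recent papers \cite{AN,CMNN}.

Our proof uses no matrix model, no Jack polynomials, and no Selberg-type evaluation, not even
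the normalization of \eqref{E:density}. The point is that a system of ODEs holds \emph{exactly}
at finite $n$, with coefficients within $O(1/n)$ of the limiting ones. Up to an exponential
factor, \eqref{E:A} is a value of a polynomial $F$. One integration by parts gives a PDE for
$F$, and this PDE already determines $F(1,\ldots,1)$. Applying $r$ distinct Dunkl operators to
$F$ produces the unknowns of the exact system. Gronwall's inequality and Stirling's formula
finish the proof; everything else that it needs is proved below.

Several of the ingredients are old. Lemma~\ref{L:PDE} is the circular form of Kaneko's system,
derived by the method of \cite{Aomoto,Kaneko}, and the formula in Lemma~\ref{L:norm} is a case
of the Morris integral (see \cite[Ch.~4]{F10}). Lemma~\ref{L:Dunkl} is due to Dunkl
\cite{Dunkl}; the proof of commutativity follows \cite{EM}. Trading equations of
Calogero--Sutherland type for a first-order system is the idea behind the Matsuo--Cherednik
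correspondence \cite{Cherednik,Matsuo}, and Bourgade and Huang \cite{BH} reduce a scaling limit
of Kaneko-type equations to first order by means of square-free derivatives. In
Lemma~\ref{L:ODE}, the power series is the one used in \cite{KR}, while the energy estimate is
of the kind used for the Dunkl kernel by de Jeu \cite{deJeu}. Our contribution is the direct
derivation of the finite-$n$ identities in Proposition~\ref{P:basic}, and the observation that
they give the theorem at once.

\section{Preliminaries}

Fix integers $q,r\geq0$ and $n\geq1$. Let $R=q+r$ and $u_j=e^{-i\theta_j}$. For $z\in\C^R$
define
\begin{equation}\label{E:F}
F(z)=F^{q,r}(z):=\E^\beta_n\{W\}\qtq{where}
W:=\prod_{j=1}^n\Bigl[(-u_j)^{-q}\prod_{p=1}^R(z_p-u_j)\Bigr].
\end{equation}
This is a symmetric polynomial, of degree at most $n$ in each variable. Multiplying all the
$z_p$ and $u_j$ by a unimodular $\lambda$ multiplies $W$ by $\lambda^{nr}$ and leaves $\rho$
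unchanged. Hence $F$ is homogeneous of degree $nr$. Since
$$
Z_n(e^{iw/n})=\prod_j\frac{e^{-iw/n}-u_j}{-u_j}\qtq{and}
\overline{Z_n(e^{iy/n})}=e^{i\bar y}\prod_j\bigl(e^{-i\bar y/n}-u_j\bigr),
$$
we have, writing $\vec x=(w_1,\ldots,w_q,\bar y_1,\ldots,\bar y_r)$,
\begin{equation}\label{E:A from F}
A_n(\vec w,\vec y)=e^{i\sum\bar y_k}\,F\bigl(e^{-ix_1/n},\ldots,e^{-ix_R/n}\bigr).
\end{equation}

The density \eqref{E:density} will be used just once more, in the following lemma. We
abbreviate $\partial/\partial z_p$ to $\partial_p$.

\begin{lemma}\label{L:PDE}
Let $N=n-1+\gamma q$. For each $1\leq p\leq R$,
\begin{equation}\label{E:PDE}
z_p\partial_p^2F+\gamma\sum_{l\neq p}\frac{z_p\partial_pF-z_l\partial_lF}{z_p-z_l}
=N\,\partial_pF.
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that the $z_l$ are distinct and off the unit circle. Let $a_j=(z_p-u_j)^{-1}$,
so that $\partial_pW=W\sum_ja_j$ and $\partial_p^2W=2W\sum_{j<k}a_ja_k$. Let
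$D_j=i\,\partial/\partial\theta_j=u_j\,\partial/\partial u_j$. From
$|u_j-u_k|^2=-(u_j-u_k)^2/(u_ju_k)$ we get
$$
\gamma D_j\rho=\rho\sum_{k\neq j}\frac{u_j+u_k}{u_j-u_k}.
$$
As $\beta>0$, this is integrable on the torus and $\rho$ is absolutely continuous in
$\theta_j$. Thus $\sum_jD_j(a_jW\rho)$ has integral zero, which says that
\begin{equation}\label{E:IBP}
\E^\beta_n\biggl\{W\sum_{j<k}(a_j-a_k)\frac{u_j+u_k}{u_j-u_k}\biggr\}
+\gamma\,\E^\beta_n\biggl\{\sum_jD_j(a_jW)\biggr\}=0.
\end{equation}
The summand in the first term is $(u_j+u_k)a_ja_k=2z_pa_ja_k-a_j-a_k$, so that term equals
$z_p\partial_p^2F-(n-1)\partial_pF$. For the second, note that $a_jW$ is $W$ with the factor
$z_p-u_j$ deleted. Therefore
\begin{align*}
\frac{D_j(a_jW)}{W}&=-qa_j-\sum_{l\neq p}\frac{u_j}{(z_p-u_j)(z_l-u_j)}\\
&=-qa_j+\sum_{l\neq p}\frac1{z_p-z_l}\Bigl(\frac{z_p}{z_p-u_j}-\frac{z_l}{z_l-u_j}\Bigr).
\end{align*}
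Multiplying by $W$, summing over $j$, and substituting in \eqref{E:IBP} gives \eqref{E:PDE}.
\end{proof}

Restricting \eqref{E:PDE} to a line yields the value of $F$ at $\ones=(1,\ldots,1)$. As usual,
$(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{lemma}\label{L:norm}
We have
\begin{equation}\label{E:C}
F(\ones)=\prod_{p=1}^r\frac{(\gamma q+\gamma p)_n}{(\gamma p)_n}
=\bigl(C+O(\tfrac1n)\bigr)n^{\gamma qr},\qquad
C:=\prod_{p=1}^r\frac{\Gamma(\gamma p)}{\Gamma(\gamma q+\gamma p)}.
\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, then $F$ has degree zero and so $F\equiv F(0)=1$. For $r\geq1$, let
$h(v)=F(1+v,1,\ldots,1)=\sum_{m=0}^nh_mv^m$. By \eqref{E:F}, $h_0=F^{q,r}(\ones)$ and
$h_n=F^{q,r-1}(\ones)$. Homogeneity gives $\sum_{l\neq1}z_l\partial_lF=nrF-z_1\partial_1F$, so
\eqref{E:PDE} with $p=1$ becomes
$$
v(1+v)h''+\gamma\bigl[R(1+v)h'-nrh\bigr]=Nvh'.
$$
Comparing coefficients of $v^m$,
$$
(m+1)(m+\gamma R)\,h_{m+1}=(n-m)(m+\gamma r)\,h_m .
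$$
Using this for $0\leq m<n$ gives $(\gamma R)_nh_n=(\gamma r)_nh_0$, and the first equality
follows by induction on $r$. The second is Stirling's formula in the form
$\Gamma(n+a)/\Gamma(n+b)=n^{a-b}(1+O(\frac1n))$.
\end{proof}

Let $s_{pl}$ be the operator that exchanges $z_p$ and $z_l$. The Dunkl operators
$$
T_p:=\partial_p+\gamma\sum_{l\neq p}\frac1{z_p-z_l}(1-s_{pl}),\qquad 1\leq p\leq R,
$$
act on polynomials and are homogeneous of degree $-1$. Evidently $sT_p=T_{s(p)}s$ for every
transposition $s$.

\begin{lemma}\label{L:Dunkl}
The operators $T_p$ commute. Moreover, for $m\neq p$ and any $c\in\C$,
\begin{gather}
T_mz_p=z_pT_m-\gamma s_{pm},\label{E:comm}\\
\sum_p(z_p-c)T_p=\sum_p(z_p-c)\partial_p+\gamma\sum_{p<l}(1-s_{pl}).\label{E:Euler}
\end{gather}
\end{lemma}

\begin{proof}
The definition gives \eqref{E:comm} and $[T_p,z_p]=1+\gamma\sum_{m\neq p}s_{pm}$ directly.
Pairing the terms $(p,l)$ and $(l,p)$ gives \eqref{E:Euler}. Now let $K=[T_p,T_l]$ with
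$p\neq l$. By the Jacobi identity,
$$
[K,z_m]=[T_p,[T_l,z_m]]-[T_l,[T_p,z_m]].
$$
Each Dunkl operator commutes with the transpositions that fix its index. So the right side
vanishes if $m\notin\{p,l\}$, and otherwise reduces to $\pm\gamma[T_p+T_l,s_{pl}]$, which is
also zero. Thus $Kf=fK1=0$ for every polynomial $f$.
\end{proof}

\section{The basic identities}

The letter $S$ will denote a subset of $\{1,\ldots,R\}$, and $S+l$, $S-p$ the results of adding
and removing an element. For any family $(f_S)$, put
$$
(\Delta f)_S:=\sum_{p\in S}\sum_{l\notin S}f_{S-p+l}
\qtq{and}
(Lf)_S:=|S|(R-|S|)f_S-(\Delta f)_S .
$$
These are the adjacency matrix and the Laplacian of the graph in which two sets are neighbours
when they differ by a single exchange. We write $\Grr$ for the component formed by the sets of
size $r$, and $\chi\in\ell^2(\Grr)$ for the vector all of whose entries are $1$. On
$\ell^2(\Grr)$ we have $L=qr-\Delta$ and $L\chi=0$. Also $L\geq0$, since $\langle f,Lf\rangle$
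is the sum of $|f_S-f_{S'}|^2$ over the edges. (Inner products are linear in the second
argument.) Finally, $V=V(\vec x)$ is the diagonal matrix on $\ell^2(\Grr)$ with entries
$$
V_{SS}:=\tfrac i2\sum_{p\notin S}x_p-\tfrac i2\sum_{p\in S}x_p .
$$
These are the operators $\Delta$ and $V$ of \cite{KR}, where $S$ is encoded as the word in
$\{1,2\}^R$ that has the letter $1$ in the positions belonging to $S$.

Our unknowns are the polynomials
$$
F_S:=\Bigl(\prod_{p\in S}T_p\Bigr)F,
$$
which are homogeneous of degree $nr-|S|$ (or zero). Since $F$ is symmetric, $sF_S=F_{s(S)}$ for
every transposition $s$. Consequently \eqref{E:Euler} reads
\begin{equation}\label{E:Euler S}
\sum_p(z_p-c)T_pF_S=\sum_p(z_p-c)\partial_pF_S+\gamma(LF)_S .
\end{equation}
We will use this twice: with $c=0$ to close the system, and with $c=1$ to obtain the ODE.

\begin{proposition}\label{P:basic}
For every $S$ and every $p\in S$,
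\begin{equation}\label{E:in}
z_pT_pF_S=NF_S-\gamma\sum_{l\notin S}F_{S-p+l}.
\end{equation}
If $|S|=r$ and $p\notin S$, then $T_pF_S=0$. Lastly, with $z^S=\prod_{p\in S}z_p$,
\begin{equation}\label{E:recover}
\sum_{|S|=r}z^SF_S=F\cdot\prod_{k=0}^{r-1}(n+\gamma k).
\end{equation}
\end{proposition}

\begin{proof}
By symmetry $F_{\{l\}}=\partial_lF$, so for $S=\{p\}$ the identity \eqref{E:in} is a
rearrangement of \eqref{E:PDE}. Suppose it holds for $S$, and apply $T_m$ with $m\notin S$. By
\eqref{E:comm} and $s_{pm}T_pF_S=T_mF_{S-p+m}$, the outcome is
$$
z_pT_pF_{S+m}-\gamma T_mF_{S-p+m}
=NF_{S+m}-\gamma\sum_{l\notin S+m}F_{S+m-p+l}-\gamma T_mF_{S-p+m}.
$$
The last terms cancel, leaving \eqref{E:in} for $S+m$. So \eqref{E:in} holds for all $S\ni p$.

Now let $|S|=k$ and take $c=0$ in \eqref{E:Euler S}. Using \eqref{E:in} on the left and
homogeneity on the right,
$$
kNF_S-\gamma(\Delta F)_S+\sum_{p\notin S}z_pF_{S+p}
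=\bigl[nr-k+\gamma k(R-k)\bigr]F_S-\gamma(\Delta F)_S .
$$
As $N=n-1+\gamma q$, this simplifies to
\begin{equation}\label{E:ladder}
\sum_{p\notin S}z_pF_{S+p}=(r-k)(n+\gamma k)F_S .
\end{equation}
The sum is empty when $k=R$, so descending induction on $k$ shows that $F_S=0$ whenever
$|S|>r$. This is the second claim. For the third, let $H_k=\sum_{|S|=k}z^SF_S$. Multiplying
\eqref{E:ladder} by $z^S$ and summing gives $(k+1)H_{k+1}=(r-k)(n+\gamma k)H_k$. Since $H_0=F$,
we obtain \eqref{E:recover}.
\end{proof}

It remains to see that the limiting ODE is stable under small changes to its coefficients. The
singularity at $t=0$ causes no trouble, because $L\geq0$.

\begin{lemma}\label{L:ODE}
Define vectors in $\ell^2(\Grr)$ by $\Phi_0=\chi$ and
$\Phi_k=(k+\gamma L)^{-1}V\Phi_{k-1}$. Then $\Phi(t)=\sum_{k\geq0}\Phi_kt^k$ is entire and obeys
$\Phi'+\frac\gamma tL\Phi=V\Phi$. If $\varepsilon\geq0$ and $\phi:(0,1]\to\ell^2(\Grr)$ is a
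$C^1$ function with
\begin{equation}\label{E:approx}
\bigl\|\phi'+\tfrac\gamma tL\phi-V\phi\bigr\|\leq\varepsilon\|\phi\|
\qtq{and}\lim_{t\downarrow0}\phi(t)=\chi,
\end{equation}
then $\|\phi(t)-\Phi(t)\|\leq\varepsilon\,e^{2\|V\|+\varepsilon+1}\|\chi\|$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Since $L\geq0$, we have $\|\Phi_k\|\leq\|V\|^k\|\chi\|/k!$. So the series converges everywhere
and is bounded on $[0,1]$ by $M=e^{\|V\|}\|\chi\|$. It solves the equation term by term, because
$L\chi=0$. For $g=\phi-\Phi$, we discard $-\frac{2\gamma}t\langle g,Lg\rangle\leq0$ to find
$$
\tfrac{d}{dt}\|g\|^2\leq2\|V\|\,\|g\|^2+2\varepsilon\|g\|\bigl(\|g\|+M\bigr)
\leq\bigl(2\|V\|+2\varepsilon+1\bigr)\|g\|^2+\varepsilon^2M^2 .
$$
As $g(t)\to0$ when $t\downarrow0$, Gronwall's inequality gives the claim.
\end{proof}

\section{Main Theorem and Consequences}

\begin{theorem}\label{T:main}
Let $\beta\in(0,\infty)$, $\vec w\in\C^q$ and $\vec y\in\C^r$. Put $R=q+r$ and
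$\vec x=(w_1,\ldots,w_q,\bar y_1,\ldots,\bar y_r)$. Exactly one $C^1$ function
$\Psi:(0,\infty)\to\ell^2(\Grr)$ satisfies
\begin{equation}\label{E:ODE}
\Psi'=\bigl(\tfrac2{\beta t}\Delta+V(\vec x)\bigr)\Psi
\qtq{and} t^{-2qr/\beta}\Psi(t)=\chi+O(t)\ \text{ as }t\downarrow0.
\end{equation}
With $A_n$ as in \eqref{E:A} and $C$ as in \eqref{E:C},
\begin{equation}\label{E:answer}
n^{-2qr/\beta}A_n(\vec w,\vec y)
=C\,e^{\frac i2(\sum\bar y_k-\sum w_j)}\,
\frac{\langle\chi,\Psi(1)\rangle}{\|\chi\|^2}+O(\tfrac1n)
\end{equation}
as $n\to\infty$, uniformly for $\vec w$ and $\vec y$ in compact sets.
\end{theorem}

\begin{proof}
As $L=qr-\Delta$, Lemma~\ref{L:ODE} shows that $\Psi(t)=t^{\gamma qr}\Phi(t)$ solves
\eqref{E:ODE}. Taking $\varepsilon=0$ there shows that any other solution agrees with it on
$(0,1]$, and hence on $(0,\infty)$, where the equation is regular.

Let $\xi_p=e^{-ix_p/n}-1$, with $n$ so large that every $|\xi_p|\leq\frac12$. The segment
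$z(t)=\ones+t\xi$, $0\leq t\leq1$, joins $\ones$ to the point appearing in \eqref{E:A from F}.
For $S\in\Grr$, let $f_S(t)=F_S(z(t))$. Take $c=1$ in \eqref{E:Euler S}, evaluate the left side
by Proposition~\ref{P:basic}, and divide by $t$. This gives the exact system promised in the
introduction:
\begin{equation}\label{E:exact}
f_S'+\frac\gamma t(Lf)_S
=\sum_{p\in S}\frac{\xi_p}{1+t\xi_p}\Bigl[Nf_S-\gamma\sum_{l\notin S}f_{S-p+l}\Bigr].
\end{equation}
Now $\xi_p/(1+t\xi_p)=-ix_p/n+O(n^{-2})$ uniformly in $t$, and $N=n+O(1)$. Writing
$\sigma=\frac12\sum_px_p$, the right side of \eqref{E:exact} is therefore
$$
(V_{SS}-i\sigma)f_S+O\bigl(\tfrac1n\|f\|\bigr).
$$

Permutations fix $\ones$, so the numbers $f_S(0)$ share a common value $b$. By
\eqref{E:recover} and Lemma~\ref{L:norm}, $b\neq0$. Thus $\phi(t)=e^{i\sigma t}f(t)/b$ obeys
\eqref{E:approx} with $\varepsilon=O(\frac1n)$, and so $\phi(1)=\Psi(1)+O(\frac1n)$. Dividing
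\eqref{E:recover} at $z(1)$ by the same identity at $\ones$, and noting that
$z(1)^S=1+O(\frac1n)$, we find
$$
\frac{F(z(1))}{F(\ones)}
=\frac{e^{-i\sigma}}{\|\chi\|^2}\sum_{|S|=r}z(1)^S\phi_S(1)
=e^{-i\sigma}\frac{\langle\chi,\Psi(1)\rangle}{\|\chi\|^2}+O(\tfrac1n).
$$
Together with \eqref{E:A from F} and \eqref{E:C}, this is \eqref{E:answer}. All the implicit
constants depend only on $\beta$, $R$, and an upper bound for $|\vec x|$.
\end{proof}

We close by recovering the three corollaries drawn in \cite{KR}.

\begin{corollary}
The limit of $n^{-2qr/\beta}A_n$ is jointly analytic in the $w_j$, the $\bar y_k$, and
$\beta\in(0,\infty)$.
\end{corollary}

\begin{proof}
The bound $\|(k+\gamma L)^{-1}\|\leq1/k$ persists for $\operatorname{Re}\gamma>0$. So the series
for $\Phi(1)$ converges locally uniformly in $\vec x$ and in such $\gamma$. The constant $C$ is
analytic in the same half-plane.
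\end{proof}

The next statement includes Theorem~\ref{T:two}.

\begin{corollary}
For $w,y\in\C$ and $a=\frac12(w-\bar y)$,
$$
n^{-\gamma}\,\E^\beta_n\Bigl\{Z_n(e^{iw/n})\overline{Z_n(e^{iy/n})}\Bigr\}
=\sqrt\pi\,e^{-ia}(2a)^{\frac12-\gamma}J_{\gamma-\frac12}(a)+O(\tfrac1n).
$$
\end{corollary}

\begin{proof}
Here $q=r=1$ and $\chi=(1,1)$. With $\eta=(1,-1)$ we have $L\eta=2\eta$, $V\chi=-ia\eta$, and
$V\eta=-ia\chi$. Hence the odd $\Phi_k$ are orthogonal to $\chi$, while
$2k(2k-1+2\gamma)\Phi_{2k}=-a^2\Phi_{2k-2}$. Therefore
$$
\frac{\langle\chi,\Psi(1)\rangle}{\|\chi\|^2}
=\sum_{k\geq0}\frac{(-a^2/4)^k}{k!\,(\gamma+\frac12)_k}
=\Gamma(\gamma+\tfrac12)\bigl(\tfrac a2\bigr)^{\frac12-\gamma}J_{\gamma-\frac12}(a).
$$
By the duplication formula, $C\,\Gamma(\gamma+\frac12)=2^{1-2\gamma}\sqrt\pi$.
\end{proof}

Finally, rotation invariance and the case $q=r$, $\vec x=0$ of Theorem~\ref{T:main} give the
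moments at a single point.

\begin{corollary}
For every real $x$ and every integer $r\geq0$,
$$
n^{-\gamma r^2}\,\E^\beta_n\bigl\{|Z_n(e^{ix})|^{2r}\bigr\}
=\prod_{p=1}^r\frac{\Gamma(\gamma p)}{\Gamma(\gamma r+\gamma p)}+O(\tfrac1n).
$$
\end{corollary}

\end{document}
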